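# A short proof of the sharp Moser-Trudinger inequality for the Laplacian without boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana and Morpurgo found the best exponential constant for the functions of $W^{2,n/2}(B_n)$ that are orthogonal to the harmonic functions on the unit ball $B_n$. We give a short, self-contained proof of their theorem, including the critical exponent, the trace version and sharpness. The original proof rests on a long analysis of the level sets of a kernel. We replace it by an elementary formula, exact up to a bounded error, for the integral of the critical power of that kernel outside a ball. The inequality follows from this formula by a direct argument based on Hölder's inequality.

## 1. Prologue

Functions in the borderline Sobolev space $W^{k,n/k}(\Omega)$ are exponentially integrable, and a sharp Moser-Trudinger inequality identifies the largest admissible constant in the exponent. Under zero boundary conditions this constant was found by Moser [Mo] for $k=1$ and by Adams [Ad] for $1<k<n$. Without boundary conditions a function can concentrate at a boundary point, and the constant may drop. For $k=1$ this situation was treated by Chang and Yang [CY], Cianchi [Ci] and Leckband [Le].

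The case of the Laplacian on the ball was settled by Fontana and Morpurgo [FM2], whose proof is the only one we know of. They write the function as an integral of its Laplacian against an explicit kernel $K(x,z)$, and apply their abstract Adams inequality [FM1]. This requires an asymptotically sharp bound for the measure of $\{z:|K(x,z)|>s\}$, uniformly in $x$. The hard case occurs when the size of this set is comparable to the distance from $x$ to the boundary. It takes up most of [FM2], and involves separate cases according to the dimension and several numerical verifications.

The purpose of this paper is to show that this case need not be analyzed. Put $\delta=1-|x|$. For $|z-x|\ll\delta$ the kernel is close to the Newtonian kernel, and for $|z-x|\gg\delta$ it is close to the kernel at the nearest boundary point. The scales in between contribute only a bounded amount to $\int|K(x,z)|^{n/(n-2)}dz$, whatever the shape of the level sets, and a bounded error in this integral is harmless.

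## 2. Statements of main results

Throughout, $n\ge3$, $B_n$ is the open unit ball of $\mathbb R^n$, and $\omega_{n-1}=n|B_n|$ is the area of the sphere $S^{n-1}=\partial B_n$. We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and set

$$p=\frac n2,\qquad \beta=\frac n{n-2},\qquad c_n=\frac1{(n-2)\omega_{n-1}},$$

so that $p$ and $\beta$ are conjugate. Let $R$ be the orthogonal projection of $L^2(B_n)$ onto the subspace $b^2$ of harmonic functions. It is defined on $W^{2,p}(B_n)$, which imbeds continuously in $L^2(B_n)$. Finally, let

$$G_n=\{y\in\mathbb R^n:\ y_1>0,\ |y|^n<(2n-4)y_1^2\}.$$

Polar coordinates and Euler's beta integral give

$$n|G_n|=(2n-4)^\beta\int_{S^{n-1}}(\sigma_1)_+^{2\beta}\,d\sigma=\pi^{\frac{n-1}2}(2n-4)^\beta\,\frac{\Gamma(\frac12+\beta)}{\Gamma(\frac n2+\beta)}.\tag{1}$$

The following two theorems are the main results of [FM2].

**Theorem 1.** *Let*

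$$\alpha_n=\frac{c_n^{-\beta}}{|B_n|}\quad\text{for } n=3,4,\qquad\qquad \alpha_n=\frac{c_n^{-\beta}}{|G_n|}\quad\text{for } n\ge5 .$$

*Every non-harmonic $u\in W^{2,p}(B_n)$ satisfies*

$$\int_{B_n}\exp\bigg[\alpha_n\bigg(\frac{|u-Ru|}{\|\Delta u\|_p}\bigg)^\beta\bigg]dx\le C,$$

*with $C$ depending only on $n$. No such bound holds with a constant larger than $\alpha_n$.*

In the trace version, the value of $u-Ru$ at $x\in\overline B_n$ is the limit of its averages over $B(x,r)\cap B_n$ as $r\to0$. We will see that this limit exists $\nu$-almost everywhere.

**Theorem 2.** *Let $0<\lambda\le n$, and let $\nu$ be a positive Borel measure on $\overline B_n$ with*

$$\nu\big(B(x,r)\cap\overline B_n\big)\le C_0r^\lambda,\qquad x\in\mathbb R^n,\quad 0<r\le r_0.\tag{2}$$

*Then every non-harmonic $u\in W^{2,p}(B_n)$ satisfies*

$$\int_{\overline B_n}\exp\bigg[\frac{\lambda\alpha_n}n\bigg(\frac{|u-Ru|}{\|\Delta u\|_p}\bigg)^\beta\bigg]d\nu\le C,\tag{3}$$

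*with $C$ independent of $u$. Suppose also that $\nu(B(x_0,r)\cap\overline B_n)\ge C_1r^\lambda$ for some $C_1>0$ and all small $r$, where either $x_0\in S^{n-1}$ and $n\ge4$, or $x_0\in B_n$ and $n=3,4$. Then $\lambda\alpha_n/n$ cannot be increased.*

The same proof gives the best constant on the sphere.

**Corollary 3.** *If $\nu$ is the surface measure of $S^{n-1}$, then (3) holds with $\lambda\alpha_n/n$ replaced by $(n-1)c_n^{-\beta}/(n|G_n|)$, and with no larger constant.*

For $n\ge4$ this is Corollary 3 of [FM2]. For $n=3$ our constant is $7/4$ times the one stated there, so the sharpness assertion of that corollary should be restricted to $n\ge4$.

The proof has three ingredients. The first is an Adams inequality in which the constant is determined by an integral of the kernel.

**Theorem 4.** *Let $\nu$ satisfy (2), and let $K$ be a Borel function on $\overline B_n\times B_n$ such that, for some $A,H>0$,*

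$$|K(x,z)|\le H|x-z|^{2-n},\qquad \int_{B_n\setminus B(x,r)}|K(x,z)|^\beta dz\le A\log\frac1r+H\tag{4}$$

*for all $x\in\overline B_n$, $z\in B_n\setminus\{x\}$ and $0<r\le1$. If $\|f\|_{L^p(B_n)}=1$, then $Tf(x)=\int_{B_n}K(x,z)f(z)\,dz$ converges absolutely for $\nu$-almost every $x$, and*

$$\int_{\overline B_n}\exp\Big[\frac\lambda A\,|Tf|^\beta\Big]d\nu\le C,$$

*with $C$ independent of $f$.*

The idea that an integral condition suffices is not new. Morpurgo and Qin [MQ, Sections 2 and 3] impose such a condition on all annuli, and indicate how to adapt the proofs of [FM1] and [FM3] to it. Those proofs combine an improved O'Neil lemma with a version of the Adams-Garsia lemma. In Section 5 we prove Theorem 4 directly, without either lemma. We borrow from O'Neil [ON] the splitting of $f$ along a level set, which is also used in [MQ], and from Hedberg [He] the splitting of the kernel at a chosen distance. The comparison of two levels is inspired by the proof of the Adams-Garsia lemma in [Ad].

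The second ingredient is the representation formula of [FM2], for which we give a short proof by Green's identity. For $x\in\overline B_n$ and $z\in B_n\setminus\{x\}$ put $D=(1-2x\cdot z+|x|^2|z|^2)^{1/2}$ and

$$k(x,z)=|x-z|^{2-n}-D^{2-n}-\frac{n-2}2\,\frac{(1-|z|^2)(1-|x|^2|z|^2)}{D^n}.\tag{5}$$

**Theorem 5.** *If $u\in W^{2,p}(B_n)$, then*

$$(u-Ru)(x)=-c_n\int_{B_n}k(x,z)\Delta u(z)\,dz\tag{6}$$

*at every $x\in\overline B_n$ for which $\int_{B_n}|x-z|^{2-n}|\Delta u(z)|\,dz<\infty$.*

The third ingredient replaces the level set estimates of [FM2], and is the main point of this paper. Let

$$I(x,r)=\int_{B_n\setminus B(x,r)}|k(x,z)|^\beta dz .$$

**Theorem 6.** *Uniformly for $x\in\overline B_n$ and $0<r\le1$,*

$$I(x,r)=n|G_n|\log\frac1\rho+n|B_n|\log\frac\rho r+O(1),\qquad \rho=\max\{r,\,1-|x|\}.\tag{7}$$

*Moreover $|G_3|=\frac47|B_3|$, $|G_4|=|B_4|$, and $|G_n|>|B_n|$ for $n\ge5$.*

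The two logarithms in (7) are nonnegative and add up to $\log(1/r)$. This is why $\alpha_n$ is determined by the larger of the two volumes.

**Convention.** The letters $C$ and $c$ denote positive constants that may change from line to line. In Sections 3 and 4 they depend only on $n$. In Section 5 they may also depend on the constants in (2) and (4).

## 3. Kernel computation: proof of Theorem 5

We first record all the pointwise bounds that will be needed.

**Lemma 7.** *For $x,y\in\overline B_n$ and $z\in B_n\setminus\{x\}$,*

$$|k(x,z)|\le C|x-z|^{2-n},\tag{8}$$

$$\big|k(x,z)-|x-z|^{2-n}\big|\le C(1-|x|)^{2-n}\qquad\text{if } |x|<1,\tag{9}$$

$$|k(y,z)-k(x,z)|\le C|y-x|\,|x-z|^{1-n}\qquad\text{if } |x-z|\ge2|y-x|.\tag{10}$$

**Proof.** Since $D^2=|x-z|^2+(1-|x|^2)(1-|z|^2)$, we have $D\ge|x-z|$. Also $D\ge1-|x||z|$, so

$$D\ge1-|x|,\qquad 0\le1-|z|^2\le1-|x|^2|z|^2\le2D.$$

Thus the last two terms of (5) are $O(D^{2-n})$, which gives (8) and (9). As $|\nabla_xD|=|z|\le1$, their gradients in $x$ are $O(D^{1-n})$. Hence $|\nabla_xk(x,z)|\le C|x-z|^{1-n}$, and (10) follows by integrating along the segment from $x$ to $y$. ///

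**Proof of Theorem 5.** Suppose first that $u$ is a polynomial. Then $u$ is orthogonal to all homogeneous harmonic polynomials of higher degree, and harmonic polynomials are dense in $b^2$ [ABR, Chapters 5 and 8]. So $v=u-Ru$ is a polynomial. It is orthogonal to $b^2$, and $\Delta v=\Delta u$.

Fix $x\in B_n$. The Green function and the extended Poisson kernel of the ball are

$$G(z)=-c_n\big(|x-z|^{2-n}-D^{2-n}\big),\qquad P(z)=\frac{1-|x|^2|z|^2}{\omega_{n-1}D^n},$$

and $P$ is harmonic near $\overline B_n$. Green's representation formula reads

$$v(x)=\int_{B_n}G\,\Delta v\,dz+\int_{S^{n-1}}Pv\,d\sigma .$$

Let $w=\frac12(1-|z|^2)P$. On the sphere $w$ vanishes and has outer normal derivative $-P$. The function $\Delta w=-nP-2z\cdot\nabla P$ is harmonic, hence orthogonal to $v$. By Green's identity,

$$\int_{B_n}w\,\Delta v\,dz=\int_{B_n}(w\,\Delta v-v\,\Delta w)\,dz=\int_{S^{n-1}}Pv\,d\sigma .$$

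Since $G+w=-c_nk(x,\cdot)$, this proves (6) on $B_n$ for polynomials.

Polynomials are dense in $W^{2,p}(B_n)$, and both sides of (6) define bounded operators from $W^{2,p}(B_n)$ to $L^1(B_n)$, the right side by (8). So (6) holds almost everywhere for every $u\in W^{2,p}(B_n)$.

Finally, fix $x$ as in the statement and average this identity over $B(x,r)\cap B_n$, where $r\le1$. This set has measure at least $cr^n$, and $|\cdot-z|^{2-n}$ is superharmonic. By (8), the average of $k(\cdot,z)$ is therefore bounded in absolute value by $C|x-z|^{2-n}$. It tends to $k(x,z)$ as $r\to0$ for $z\ne x$, and dominated convergence gives (6) at $x$. ///

## 4. Kernel integral estimates: proof of Theorem 6

We will use the identities $(2-n)\beta=-n$ and $(2-n)(\beta-1)=-2$, and the inequality

$$\big||a|^\beta-|b|^\beta\big|\le\beta\,|a-b|\max\{|a|,|b|\}^{\beta-1}.\tag{11}$$

*Step 1: Points on the boundary.*

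Let $\xi\in S^{n-1}$, and write $z=\xi-t\sigma$ with $t>0$ and $\sigma\in S^{n-1}$. Then $D=t$ and $1-|z|^2=2t(\xi\cdot\sigma-t/2)$. So $z\in B_n$ exactly when $\xi\cdot\sigma>t/2$, and in that case

$$k(\xi,z)=-(2n-4)(\xi\cdot\sigma-t/2)^2\,t^{2-n}.$$

The function $\Phi(t)=(2n-4)^\beta\int_{S^{n-1}}(\sigma_1-t/2)_+^{2\beta}d\sigma$ is Lipschitz on $[0,2]$, and $\Phi(0)=n|G_n|$ by (1). Therefore

$$I(\xi,r)=\int_r^2\Phi(t)\,\frac{dt}t=n|G_n|\log\frac1r+O(1),\qquad 0<r\le2.$$

*Step 2: The range $r\ge1-|x|$.*

Choose $\xi\in S^{n-1}$ with $|x-\xi|\le r$, so that $B(x,r)\subseteq B(\xi,2r)$. By (8), the points of $B(\xi,2r)\setminus B(x,r)$ contribute $O(1)$ to $I(x,r)$. For $|z-\xi|\ge2r$, the bounds (8), (10) and (11) give

$$\big||k(x,z)|^\beta-|k(\xi,z)|^\beta\big|\le Cr\,|z-\xi|^{-n-1},$$

and the integral of the right side over this region is $O(1)$. Hence

$$I(x,r)=I(\xi,2r)+O(1)=n|G_n|\log\frac1r+O(1),$$

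which is (7) in this range.

*Step 3: The range $r<1-|x|$.*

Let $\delta=1-|x|$, so that $B(x,\delta)\subseteq B_n$. By (8), (9) and (11),

$$I(x,r)-I(x,\delta)=\int_{r\le|z-x|<\delta}\Big(|x-z|^{-n}+O\big(\delta^{2-n}|x-z|^{-2}\big)\Big)dz=n|B_n|\log\frac\delta r+O(1).$$

Step 2 applies to $I(x,\delta)$, and (7) follows.

*Step 4: The two volumes.*

As in [FM2, Proposition 10], we use concavity in the variable $\tau=2/(n-2)$. A different bound for the gamma function keeps the computation short. Since $\beta=1+\tau=\tau p$ and $2n-4=4/\tau$, formula (1) and $n|B_n|=2\pi^{n/2}/\Gamma(p)$ give

$$\frac{|G_n|}{|B_n|}=\frac{(4/\tau)^\tau}{1+\tau}\cdot\frac{\Gamma(\frac32+\tau)}{\Gamma(\frac32)}\cdot\frac{\Gamma(p+1)}{\Gamma(p+1+\tau)}.$$

This equals $4/7$ for $n=3$ and $1$ for $n=4$. For $n\ge5$ we have $0<\tau<1$, so $\Gamma(p+1+\tau)\le(p+1)^\tau\Gamma(p+1)$ by the log-convexity of $\Gamma$. As $\tau(p+1)=1+2\tau$,

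$$\log\frac{|G_n|}{|B_n|}\ge h(\tau):=\tau\log\frac4{1+2\tau}-\log(1+\tau)+\log\frac{\Gamma(\frac32+\tau)}{\Gamma(\frac32)}.$$

We have $h(0)=h(1)=0$. Moreover

$$(\log\Gamma)''(\tfrac32+\tau)=\sum_{j\ge1}\frac1{(j+\frac12+\tau)^2}<\sum_{j\ge1}\frac1{(j+\tau)(j+1+\tau)}=\frac1{1+\tau},$$

so on $[0,1]$

$$h''(\tau)<-\frac{4(1+\tau)}{(1+2\tau)^2}+\frac1{(1+\tau)^2}+\frac1{1+\tau}=-\frac{2+3\tau}{(1+\tau)^2(1+2\tau)^2}<0 .$$

Thus $h>0$ on $(0,1)$, and $|G_n|>|B_n|$ for $n\ge5$. ///

## 5. Exponential integrability: proof of Theorem 4

Replacing $K$ by $A^{-1/\beta}|K|$ and $f$ by $|f|$, we may assume that $A=1$ and $K,f\ge0$. Extend $f$, $K(x,\cdot)$ and $\nu$ by zero to $\mathbb R^n$. The measure $\nu$ is finite, so (2) holds for all $r>0$ after a change of $C_0$.

For each integer $s\ge1$ choose a set $E_s$ of Lebesgue measure $e^{-ns}$ on which $f$ is largest. This means that $\{f>\ell\}\subseteq E_s\subseteq\{f\ge\ell\}$ for some $\ell\ge0$. Put $m(s)=\int_{E_s}f^p$. Then

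$$f^p\le e^{ns}m(s)\quad\text{outside } E_s.\tag{12}$$

Also $0<m(s)\le1$, and $m(s)\to0$ as $s\to\infty$.

*Step 1: A bound outside a small set.*

We claim that for all integers $1\le s\le t$

$$\nu\{Tf>U(s,t)\}\le Ce^{-\lambda t},\tag{13}$$

where, for a suitable constant $M$ independent of $f$,

$$U(s,t)=(s+M)^{1/\beta}\big(1-m(s)\big)^{1/p}+\big(M(t-s+1)\big)^{1/\beta}m(s)^{1/p}.$$

Write $E=E_s$ and $m=m(s)$, and split the integral $Tf(x)$ into four parts.

(a) The part over $E^c\setminus B(x,e^{-s})$ is at most $(s+H)^{1/\beta}(1-m)^{1/p}$, by (4) and Hölder's inequality.

(b) The part over $E^c\cap B(x,e^{-s})$ is, by (12), at most

$$He^{2s}m^{1/p}\int_{B(x,e^{-s})}|x-z|^{2-n}dz=Cm^{1/p}.$$

(c) The part over $E\setminus B(x,e^{-t})$ is at most $C(t-s+1)^{1/\beta}m^{1/p}$ by Hölder's inequality, because

$$\int_{E\setminus B(x,e^{-t})}\frac{dz}{|x-z|^n}\le\int_{e^{-t}\le|x-z|<e^{-s}}\frac{dz}{|x-z|^n}+e^{ns}|E|=\omega_{n-1}(t-s)+1 .$$

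(d) Let $J(x)$ be the part over $E\cap B(x,r)$, where $r=e^{-t}$, and let $\epsilon=\lambda/(2p)$. Hölder's inequality, applied to the factors $|x-z|^{2-n+\epsilon}$ and $|x-z|^{-\epsilon}f(z)$, gives

$$J(x)^p\le Cr^{\lambda/2}\int_{E\cap B(x,r)}|x-z|^{-\lambda/2}f(z)^p\,dz .$$

Summing (2) over dyadic annuli gives $\int_{B(z,r)}|x-z|^{-\lambda/2}d\nu(x)\le Cr^{\lambda/2}$. Hence $\int J^p\,d\nu\le Cr^\lambda m$ by Fubini's theorem. So $J\le m^{1/p}$ outside a set of $\nu$-measure at most $Ce^{-\lambda t}$.

Adding the four bounds proves (13).

*Step 2: Two estimates for $U$.*

For any $\theta>0$, Hölder's inequality for sums of two terms gives

$$U(s,t)^\beta\le\big(s+M+\theta M(t-s+1)\big)\big(1-m(s)+\theta^{1-p}m(s)\big)^{\beta-1}.$$

First take $s=t$ and $\theta^{1-p}=\frac12$. The second factor is then at most $1-c\,m(t)$, so

$$U(t,t)^\beta\le t-c\,t\,m(t)+C.\tag{14}$$

Next take $\theta=1/(2M)$. The first factor is $\frac{s+t}2+M+\frac12$, and the second is at most $1+Cm(s)$. So there is a constant $L>0$, independent of $f$, such that

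$$U(s,t)^\beta\le\frac{s+t}2+\frac L4\,t\,m(s)+C.\tag{15}$$

*Step 3: The choice of $s$.*

The sequence $(1-Lm(s))/s$ is eventually positive and tends to $0$. It therefore attains a positive maximum at some integer $s_0\ge1$. Call this maximum $1/t_0$. Then $t_0\ge s_0$, and

$$Lm(s)\ge1-\frac s{t_0}\quad\text{for all } s\ge1,\qquad\text{with equality at } s=s_0 .$$

If $t\le t_0$ we take $s=t$ and use (14), noting that

$$Lt\,m(t)\ge\frac{t(t_0-t)}{t_0}\ge\frac12\min\{t,\,t_0-t\}.$$

If $t>t_0$ we take $s=s_0$. Then $Lt\,m(s_0)=t-ts_0/t_0\le t-s_0$, and (15) gives

$$U(s_0,t)^\beta\le t-\frac{t-s_0}4+C\le t-\frac{t-t_0}4+C.$$

In both cases (13) shows that, for every integer $t\ge1$,

$$\nu\{(Tf)^\beta>V_t\}\le Ce^{-\lambda t},\qquad\text{where}\quad V_t=t-c\min\{t,\,|t-t_0|\}+C.\tag{16}$$

Here $t_0$ depends on $f$, but $c$ and $C$ do not.

*Step 4: Summation.*

By (16), for $\nu$-almost every $x$ there is a least integer $t\ge1$ with $(Tf(x))^\beta\le V_t$. In particular $Tf$ is finite $\nu$-almost everywhere. The set where this least integer equals $t$ has measure at most $Ce^{-\lambda(t-1)}$, by (16) if $t\ge2$ and by the finiteness of $\nu$ if $t=1$. Therefore

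$$\int e^{\lambda(Tf)^\beta}d\nu\le C\sum_{t\ge1}e^{\lambda(V_t-t)}\le C\sum_{t\ge1}\big(e^{-c\lambda t}+e^{-c\lambda|t-t_0|}\big),$$

and the last sum is bounded independently of $t_0$. ///

## 6. Conclusion: proofs of Theorems 1, 2 and Corollary 3

Let $T$ be the operator with kernel $K=-c_nk$. By (8) and Theorem 6, this kernel satisfies (4) with

$$A=n\,c_n^\beta\max\{|B_n|,|G_n|\}=\frac n{\alpha_n}.$$

The kernel $|x-z|^{2-n}$ also satisfies (4), with $A=\omega_{n-1}$. Applied to this second kernel, Theorem 4 shows that the finiteness condition of Theorem 5 holds $\nu$-almost everywhere. So $u-Ru=T\Delta u$ $\nu$-almost everywhere. Theorem 4, applied to $K$ and $f=\Delta u/\|\Delta u\|_p$, now gives (3).

For sharpness we use the standard test functions of [Ad] and [FM1]. Suppose that $x_0\in\overline B_n$ and that $\nu(B(x_0,r)\cap\overline B_n)\ge C_1r^\lambda$ for small $r$. Constants may now depend on $x_0$. Put $a=|G_n|$ if $x_0\in S^{n-1}$, and $a=|B_n|$ otherwise. By (7),

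$$I_r:=I(x_0,2r)=na\log\frac1r+O(1)\qquad\text{as } r\to0 .$$

Define

$$f_r(z)=\operatorname{sgn}k(x_0,z)\,|k(x_0,z)|^{\beta-1}\chi_{B_n\setminus B(x_0,2r)}(z).$$

Then $\|f_r\|_p^p=I_r$, and $|f_r(z)|\le C|z-x_0|^{-2}$ by (8). By the Calderón-Zygmund theorem [GT, Theorem 9.9], the Newtonian potential $u_r$ of $f_r\in L^p(B_n)$ belongs to $W^{2,p}(B_n)$ and satisfies $\Delta u_r=f_r$. Since $f_r$ is bounded, (6) holds for $u_r$ at every point. For $x\in B(x_0,r)\cap\overline B_n$, estimate (10) gives

$$c_n^{-1}|(u_r-Ru_r)(x)|\ge I_r-Cr\int_{|z-x_0|\ge2r}|z-x_0|^{-n-1}dz\ge I_r-C .$$

Hence, on this set and for small $r$,

$$\bigg(\frac{|u_r-Ru_r|}{\|\Delta u_r\|_p}\bigg)^\beta\ge c_n^\beta\,\frac{(I_r-C)^\beta}{I_r^{\beta-1}}\ge na\,c_n^\beta\log\frac1r-C .$$

If the constant in the exponent of (3) is replaced by $\alpha>0$, the integral for $u_r$ is therefore at least a positive multiple of $r^{\lambda-\alpha nac_n^\beta}$. This is unbounded as $r\to0$ whenever

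$$\alpha>\frac{\lambda\,c_n^{-\beta}}{na}.\tag{17}$$

Under either hypothesis on $x_0$ in Theorem 2 we have $c_n^{-\beta}/a=\alpha_n$, since $|G_4|=|B_4|$. This proves Theorem 2.

Theorem 1 is the case of Lebesgue measure, for which $\lambda=n$ and the lower bound holds at every $x_0\in\overline B_n$.

For Corollary 3, where $\lambda=n-1$, apply Theorem 4 to the kernel $\chi_{S^{n-1}}(x)K(x,z)$. By (7) it satisfies (4) with $A=nc_n^\beta|G_n|$, which gives the inequality. Sharpness is (17) with $x_0\in S^{n-1}$. ///
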